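# Abelian cycles of separating twists: a short proof of finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vladimirov proved that the abelian cycles of separating twists span a $\mathbb Z/2$-vector space in the homology of the Torelli group, and that this space is finite-dimensional in degree $2$ for genus $g\ge4$. We give a short proof, valid in all degrees $2\le k\le g-2$. It uses one lantern relation, one commutator of elementary matrices, and the Euclidean algorithm. As a complement, we deduce finiteness in the remaining degree $g-1$ from a recent theorem of Gaifullin.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge3$, let $H=H_1(S;\mathbb Z)$, and let $\mathcal I$ be the Torelli group, the kernel of $\mathrm{Mod}(S)\to\mathrm{Sp}(H)$. Commuting elements $f_1,\dots,f_k\in\mathcal I$ define a homomorphism $\mathbb Z^k\to\mathcal I$. The image of the fundamental class is the *abelian cycle* $A(f_1,\dots,f_k)\in H_k(\mathcal I;\mathbb Z)$.

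For disjoint essential separating simple closed curves $\delta_1,\dots,\delta_k$, write
$$A(\delta_1,\dots,\delta_k)=A(T_{\delta_1},\dots,T_{\delta_k}).$$
Let $M_k=H_k^{\mathrm{ab,sep}}(\mathcal I)$ be the subgroup generated by these classes. The curves cut $S$ into $k+1$ *pieces*, whose genera add up to $g$. A *handle* is a subsurface of genus one with one boundary component.

**Theorem 1.** *Let $g\ge3$ and $k\ge2$.*

*(a) If some piece has genus $0$, then $A(\delta_1,\dots,\delta_k)=0$. In particular, $M_k=0$ for $k\ge g$.*

*(b) The group $M_k$ is generated by the cycles whose curves bound disjoint handles, and $2M_k=0$.*

*(c) If $k\le g-2$, such a generator depends only on the subspaces of $H/2H$ carried by its handles. Hence $M_k$ is a finite-dimensional $\mathbb Z/2$-vector space. In particular, $M_2$ is finite-dimensional for $g\ge4$.*

### Previous results

Parts (a) and (b), and part (c) for $k=2$, are due to Vladimirov [V1, Theorems 1.1, 1.5, 1.7 and Proposition 7.1]. His finiteness proof uses the Johnson homomorphism, the Birman–Craggs–Johnson homomorphism, and Johnson's computation of the abelianization of the Torelli group [J2]. That computation is itself a substantial theorem; see [BMP] for a recent proof.

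Two later papers give finiteness for all $k\le g-2$.

- Vladimirov [V2] extends Johnson's theorem to subsurfaces with several boundary components and deduces finiteness from that. He also shows that the Birman–Craggs–Johnson homomorphism induces an injection on $M_k$, and asks whether $M_{g-1}$ is finite-dimensional.
- Gaifullin [G1] proves that the whole group $H_k(\mathcal I;\mathbb Z)$ is finitely generated for $k\le g-2$. He shows that transvections act unipotently on it, and then applies Tavgen's bounded generation theorem.

More recently, Gaifullin [G2] proved that $H_2(\mathcal I;\mathbb Z)$ is finitely generated for $g=3$.

### What is new

The main contribution is the proof of Theorem 1 in §§2–4. It uses neither of the two homomorphisms above, and no prior result on the homology of Torelli groups. It treats all $g$ and $k$ together. The key point, Lemma 3, is that the elementary relation behind (a) and (b) already forces finiteness. We do not reprove the injectivity theorem of [V2] or the finite generation theorem of [G1].

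Section 5 contains two complements, which are not used in the proof of Theorem 1. The first is the converse of (a), which completes the vanishing criterion of [V1]. The second uses [G2] to answer Vladimirov's question: $M_{g-1}$ is finite. To my knowledge this is new for $g\ge4$.

The lantern computation in Lemma 2 goes back to Johnson and also underlies [V1, Lemmas 5.1 and 5.6]; we prove it in full. Showing that the symplectic action factors through reduction mod $2$ is a step in the computations of $H_1$ in [J2] and [BMP]. Unipotence is used as a route to finiteness in [G1].

## 2. Standard facts

Abelian cycles are alternating in their arguments. For fixed commuting $f_2,\dots,f_k$ with common centralizer $C\subset\mathcal I$, the map $f\mapsto A(f,f_2,\dots,f_k)$ is a homomorphism on $C$. Indeed, it is the cross product of $[f]\in H_1(C)$ with the fundamental class of $\mathbb Z^{k-1}$, pushed forward along $C\times\mathbb Z^{k-1}\to\mathcal I$.

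From surface topology we use the change of coordinates principle, the lantern relation, and the surjectivity of the symplectic representation [FM, §1.3, Proposition 5.1, Theorem 6.4].

A *plane* is a subgroup $\langle a,b\rangle\subset H$ with $a\cdot b=1$. Pairwise orthogonal planes $U_1,\dots,U_k$ extend to a *splitting* $H=U_1\oplus\dots\oplus U_g$ into pairwise orthogonal planes. Since $\mathrm{Sp}(H)$ acts transitively on splittings, each splitting is carried by $g$ disjoint handles.

Two systems of $k$ disjoint handles carrying the same planes $U_1,\dots,U_k$ differ by an element of $\mathcal I$. To see this, take a mapping class sending one system to the other, and correct its action on homology inside each handle and inside their complement.

Inner automorphisms act trivially on group homology. So the abelian cycle of the boundary twists of the handles depends only on the planes, and we denote it by $A(U_1,\dots,U_k)$. For the same reason, conjugation gives an action of $\mathrm{Sp}(H)$ on $H_k(\mathcal I)$, and
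$$h\,A(U_1,\dots,U_k)=A(hU_1,\dots,hU_k).$$

## 3. The relation

**Lemma 2.** *Let $X$ and $Y$ be the two pieces adjacent to $\delta_1$, and suppose that $Y$ has positive genus. Let $m\ge0$ be the genus of $X$, and let $\varepsilon_1,\dots,\varepsilon_m$ bound disjoint handles in the interior of $X$. Then*
$$A(\delta_1,\delta_2,\dots,\delta_k)=\sum_{i=1}^m A(\varepsilon_i,\delta_2,\dots,\delta_k).$$

We call this *expanding $\delta_1$ into $X$*. By alternation, the same rule holds in every position.

*Proof.* The map $\phi(f)=A(f,T_{\delta_2},\dots,T_{\delta_k})$ is a homomorphism on the group of elements of $\mathcal I$ supported in $X\cup Y$. Let $P\subset X$ be a pair of pants bounded by separating curves $\gamma,\gamma_1,\gamma_2$, where $\gamma$ separates $P$ from $Y$. We claim that
$$\phi(T_\gamma)=\phi(T_{\gamma_1})+\phi(T_{\gamma_2}).\tag{1}$$

This implies the lemma. Removing the handles from $X$ leaves a planar surface bounded by $\delta_1$, the $\varepsilon_i$, and some curves $\delta_j$ with $j\ge2$. For the latter, $\phi(T_{\delta_j})=0$. If this surface is an annulus, we are done. Otherwise, cut it into pairs of pants and apply (1) to each, starting from $\delta_1$.

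To prove (1), join $\gamma$ by an arc in $X\cup Y$ to a handle in $Y$. Thickening the union of $P$, the arc and the handle gives a genus-one subsurface $N\subset X\cup Y$. It is bounded by $\gamma_1$, $\gamma_2$ and a third separating curve. In $N\setminus P$, choose nonseparating curves $\alpha,\alpha'$ that cobound a pair of pants with $\gamma$. Then $\gamma_1,\gamma_2,\alpha,\alpha'$ bound a four-holed sphere $L$, whose lantern relation can be written
$$T_\gamma\,(T_\beta T_\alpha^{-1})\,(T_{\beta'}T_{\alpha'}^{-1})=T_{\gamma_1}T_{\gamma_2}.\tag{2}$$
Here, after exchanging the names $\alpha,\alpha'$ if necessary, $\gamma_1,\alpha,\beta$ bound a pair of pants $Q\subset L$, and $\gamma_1,\beta',\alpha'$ bound a pair of pants $Q'\subset L$. Both bracketed factors lie in $\mathcal I$, since $[\gamma_1]=0$.

The complements of $Q$ and of $Q'$ in $N$ are connected, because $\alpha$ and $\alpha'$ are nonseparating. So both are four-holed spheres, and there is a mapping class $h$ supported in $N$ with
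$$h(Q)=Q',\qquad h(\alpha)=\beta',\qquad h(\beta)=\alpha'.$$
Orient $\alpha,\alpha'$ as boundary curves of $L$, and $\beta'$ as a boundary curve of $Q'$. Then $h[\alpha]=[\beta']=-[\alpha']=[\alpha]$.

The surface $N$ carries a plane in $H$, and $h$ is the identity on the orthogonal complement of that plane. Since $h$ also fixes $[\alpha]$, it acts on $H$ as a power of $T_\alpha$. Replacing $h$ by a suitable $hT_\alpha^n$, we may assume $h\in\mathcal I$. Now $h$ conjugates the first bracket in (2) to the inverse of the second. Applying $\phi$ to (2) gives (1). ∎

**Proof of Theorem 1(a).** If some piece has genus $0$, then some piece $X$ of genus $0$ is adjacent to a piece of positive genus. Expanding their common curve into $X$ gives the empty sum. If $k\ge g$, one of the $k+1$ pieces must have genus $0$. ∎

**Proof of Theorem 1(b).** By (a), we may assume $k<g$, and Lemma 2 applies to every curve of a nonzero cycle. Expand the $k$ positions in turn, discarding zero terms. In each surviving term, the curves bound handles and are pairwise nonisotopic. These handles are disjoint, because an essential separating curve in a handle is parallel to its boundary.

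Now let $\varepsilon_1,\dots,\varepsilon_k$ bound disjoint handles. Outside the handles, choose $\gamma$ cobounding a pair of pants with $\varepsilon_1,\varepsilon_2$. We omit the fixed arguments $\varepsilon_3,\dots,\varepsilon_k$ from the notation.

All pieces of the system $\gamma,\varepsilon_2,\dots,\varepsilon_k$ have positive genus. The piece between $\gamma$ and $\varepsilon_2$ has genus one and contains the first handle. Expanding $\gamma$ into this piece, or expanding $\varepsilon_2$ into it, gives
$$A(\varepsilon_1,\varepsilon_2)=A(\gamma,\varepsilon_2)=A(\gamma,\varepsilon_1).$$
The first equality with the indices exchanged reads $A(\gamma,\varepsilon_1)=A(\varepsilon_2,\varepsilon_1)=-A(\varepsilon_1,\varepsilon_2)$. Hence $2A(\varepsilon_1,\varepsilon_2)=0$. ∎

## 4. Finiteness

Fix a splitting $H=U_1\oplus\dots\oplus U_g$. For a $k$-element set $I\subset\{1,\dots,g\}$, let $z_I$ be the abelian cycle of the planes $U_i$ with $i\in I$. Their order is irrelevant, since $2M_k=0$. For $j\in I$, Lemma 2 with $Y$ the $j$-th handle gives
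$$z_I=\sum_{l\notin I}z_{(I\setminus\{j\})\cup\{l\}}.\tag{3}$$
The rest of the proof is linear algebra.

Call a symplectic basis *adapted* if $U_i=\langle a_i,b_i\rangle$ for all $i$. Given an adapted basis and $i\ne j$, define $e_{ij}\in\mathrm{Sp}(H)$ by
$$a_j\mapsto a_j+a_i,\qquad b_i\mapsto b_i-b_j,$$
with all other basis vectors fixed. Thus $e_{ij}$ fixes $z_I$ whenever $i,j\notin I$.

The $e_{ij}$ are the images of the elementary matrices under the usual embedding $\mathrm{GL}_g(\mathbb Z)\to\mathrm{Sp}_{2g}(\mathbb Z)$. So, for distinct $i,j,l$,
$$e_{ij}=[e_{il},e_{lj}],\quad\text{and }e_{ij}\text{ commutes with }e_{il}\text{ and }e_{lj}.\tag{4}$$

Let $G$ be the group generated by the squares $e_{ij}^2$, for all $i\ne j$ and all adapted bases. It acts trivially on $H/2H$.

**Lemma 3.** *If $k\le g-2$, then $G$ fixes every $z_I$.*

*Proof.* Let $e=e_{ij}$. We show that $e^2z_I=z_I$. By (3), it suffices to treat the case $j\notin I$. If also $i\notin I$, there is nothing to prove. So let $I=J\cup\{i\}$ with $i,j\notin J$, and put $y_r=z_{J\cup\{r\}}$ for $r\notin J$.

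Since $2M_k=0$, relation (3) says that $\sum_{r\notin J}y_r=0$. The element $e$ fixes every term except possibly $y_i$ and $y_j$. Hence
$$w:=(e-1)y_i=(e-1)y_j.$$
As $k\le g-2$, there is an index $l\notin J\cup\{i,j\}$. The element $e_{lj}$ commutes with $e$ and fixes $y_i$, so it fixes $w$. The element $e_{il}$ commutes with $e$ and fixes $y_j$, so it also fixes $w$. By (4), $e$ fixes $w$. Using $2M_k=0$ again, we get
$$(e^2-1)z_I=(e-1)^2y_i=(e-1)w=0.\qquad∎$$

**Lemma 4.** *Let $V_1,\dots,V_k$ be pairwise orthogonal planes such that $V_i$ and $U_i$ have the same image in $H/2H$ for each $i$. Then some element of $G$ takes each $V_i$ to $U_i$.*

*Proof.* It suffices to move $V_1$ to $U_1$. The other $V_i$ then lie in $U_2\oplus\dots\oplus U_g$, and we repeat the argument there.

Let $V_1=\langle u,v\rangle$ with $u\cdot v=1$. Every element of a plane is a multiple of a primitive vector, so we can choose an adapted basis with $u=\sum n_ia_i$. By hypothesis, $n_1$ is odd and the other $n_j$ are even.

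The element $e_{1j}^{\pm2}$ replaces $n_1$ by $n_1\pm2n_j$, and $e_{j1}^{\pm2}$ replaces $n_j$ by $n_j\pm2n_1$. If $j>1$ and $n_j\ne0$, then $|n_1|$ and $|n_j|$ are distinct and positive, so one of these moves decreases their sum. After finitely many moves, we have $u\in U_1$.

The components of $v$ outside $U_1$ are still divisible by $2$. So there is a new adapted basis with
$$u=a_1,\qquad v=b_1+\sum_{j>1}2m_jb_j.$$
The element $\prod_{j>1}e_{1j}^{2m_j}\in G$ fixes $u$ and sends $v$ to $b_1$. ∎

**Proof of Theorem 1(c).** Let $(U_1,\dots,U_k)$ and $(V_1,\dots,V_k)$ be tuples of orthogonal planes with the same images in $H/2H$. Extend the first to a splitting. By Lemma 4, there is $h\in G$ with $hV_i=U_i$ for all $i\le k$. By Lemma 3,
$$A(V_1,\dots,V_k)=h^{-1}A(U_1,\dots,U_k)=A(U_1,\dots,U_k).$$
Since $H/2H$ has finitely many subspaces, the generating set in (b) is finite. ∎

This completes the proof of Theorem 1.

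## 5. Two complements

### The vanishing criterion

**Proposition 5** ([V1, Theorem 1.7]; [BF] for $k=2$). *If every piece has positive genus, then $A(\delta_1,\dots,\delta_k)\ne0$.*

*Proof.* As in those papers, we use the Birman–Craggs homomorphisms [J1]. For each quadratic refinement $q$ of the intersection form on $H/2H$ with Arf invariant $0$, there is a homomorphism $\mu_q\colon\mathcal I\to\mathbb Z/2$. For separating $\delta$, the value $\mu_q(T_\delta)$ is the Arf invariant of $q$ on either side of $\delta$.

The pieces decompose $H/2H$ into nonzero orthogonal summands. Choose $q_i$ with Arf invariant $1$ on each of the two pieces adjacent to $\delta_i$, and $0$ on all the others. Its total Arf invariant is $0$, and $\mu_{q_i}(T_{\delta_j})=1$ exactly when $i=j$. Hence $\mu_{q_1}\smile\dots\smile\mu_{q_k}$ evaluates to $1$ on the abelian cycle. ∎

### The remaining degree

Here we use two deeper results. Write $t_x(v)=v+(v\cdot x)x$.

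- **Gaifullin [G2, Corollary B].** The second integral homology of the Torelli group of a genus-three surface with one boundary component is finitely generated.
- **Mennicke [M].** For $g\ge2$ and $n\ge1$, the elements $t_x^n$ with $x\in H$ generate the level-$n$ principal congruence subgroup of $\mathrm{Sp}(H)$. In particular, they generate a subgroup of finite index.

**Theorem 6.** *The group $M_{g-1}$ is finite for every $g\ge3$. Thus $M_k$ is finite for all $g\ge3$ and $k\ge2$.*

*Proof.* Fix a splitting and handles carrying it. For $k=g-1$, relation (3) says that all the $z_I$ are equal; call this class $z$. By Theorem 1(b), it suffices to show that the $\mathrm{Sp}(H)$-orbit of $z$ is finite.

Let $\Sigma$ be a genus-three subsurface with one boundary component that contains the first three handles and misses the others. The cross product with the boundary twists of the other handles gives a homomorphism $H_2(\mathcal I(\Sigma))\to H_{g-1}(\mathcal I)$. Its image contains
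$$hz=A(hU_1,hU_2,U_4,\dots,U_g)\qquad\text{for all }h\in\mathrm{Sp}(U_1\oplus U_2\oplus U_3).$$
By Gaifullin's theorem the image is finitely generated. These classes are killed by $2$, so there are only finitely many of them. The same holds for any three indices. Hence there is $n\ge1$ such that $h^nz=z$ for all $i\ne j$ and all $h\in\mathrm{Sp}(U_i\oplus U_j)$.

Given $x\in H$, write $x=\sum x_i$ with $x_i\in U_i$. The $x_i$ span an isotropic subgroup, so
$$t_x=\prod_{i<j}t_{x_i+x_j}\prod_i t_{x_i}^{\,2-g},$$
and all the factors commute. The $n$-th power of each factor fixes $z$, so $t_x^nz=z$. By Mennicke's theorem, the stabilizer of $z$ has finite index. ∎
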